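# Optimal Load Balancing on Sparse Networks in the Many-Server-Heavy-Traffic Regimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $n$ exponential servers fed by Poisson streams of jobs, where each stream is compatible with a bounded number of servers. The total load is $1-\epsilon$, and we let $n\to\infty$ and $\epsilon\to0$ at arbitrary relative rates. We show that the least mean queue length over all routing policies is
$$(1+o(1))\Big(\bar w\log\frac1\epsilon+\frac1{n\epsilon}\Big),$$
where $\bar w$ is the value of an explicit covering linear program. The result allows heterogeneous rates, and it covers expanders and tori of every dimension at least two. In particular, two choices along the edges of a square grid or of a random cubic graph are asymptotically as good as two choices among all $n$ servers. We also show that on sufficiently good expanders, which may have bounded degree, plain Power-of-$d$ is within an additive constant of optimal whenever $n\epsilon\ge1$. Earlier results that match the performance of full flexibility need degrees that grow with $n$.

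## 1. Introduction

We consider a system of $n$ servers, each with its own queue, in which every arriving job must be sent at once to some server. Under Power-of-$d$ choices, the job inspects $d$ servers and joins the shortest of their queues. The classical analysis [13, 19] lets these be any $d$ servers. In practice a job can often run only where its data are stored, so the choices are restricted by a fixed, sparse compatibility network.

This raises two questions. What is the smallest delay that any policy can achieve on a given network? How sparse can the network be before the benefit of $d$ choices is lost? We answer the first question to leading order for a large class of bounded-degree networks in heavy traffic. The answer to the second is that a bounded degree is enough.

### 1.1. Many-Server-Heavy-Traffic Regimes

Let the load be $1-\epsilon$.

**Mean field.** Here $\epsilon$ is fixed and $n\to\infty$. With unrestricted sampling, the limiting mean queue length of Power-of-$d$ is $\log_d(1/\epsilon)+O(1)$ [13, 19]. The same limit law holds on well-connected networks whose degrees diverge [7, 16].

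**Classical heavy traffic.** Here the network is fixed and $\epsilon\to0$. Under a resource pooling condition, good policies make the system behave as one fast server [17], with about $1/(n\epsilon)$ jobs per server. The network does not appear in the leading term.

**Many-server-heavy-traffic.** Here both limits are taken together, typically with $\epsilon=n^{-\gamma}$. For unrestricted sampling and $\gamma<1/2$, Brightwell and Luczak [6] and Varma, Castro and Maguluri [18] showed that queues concentrate near $\log_d(1/\epsilon)$ once $d$ is at least about $\log^3n$. See also [5]. For bounded-degree networks we know of no earlier sharp result in these regimes.

### 1.2. Main Contributions

**Optimal Delay.** Theorem 1 identifies the optimal mean queue length as the sum of the pooled term $1/(n\epsilon)$ and a safety stock $\bar w\log(1/\epsilon)$. It holds for every $\gamma>0$, and more generally for any relation between $n$ and $\epsilon$.

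**Optimality of Power-of-$d$.** The policy behind Theorem 1 uses global information. Theorem 2 shows that on good expanders the usual local rule already suffices, with an additive error. It allows every fixed $d\ge2$.

| Network | Regime | Policy | Queue length | Reference |
|---|---|---|---|---|
| Unrestricted, $d\gtrsim\log^3n$ | $\gamma<1/2$ | Power-of-$d$ | $\approx\log_d(1/\epsilon)$ | [6, 18] |
| Unrestricted, $d$ fixed | $\gamma=1$ | Power-of-$d$ | $\log_dn+O_{\mathbb P}(1)$ | [10] |
| Diverging degree | $\epsilon$ fixed | Power-of-$d$ | mean-field law | [7, 16] |
| Bounded degree, heterogeneous | all $\gamma$ | optimal | $\sim\bar w\log(1/\epsilon)+1/(n\epsilon)$ | Theorem 1 |
| Good expander, $d$ fixed | all $\gamma$ | Power-of-$d$ | $\sim\log_d(1/\epsilon)+1/(n\epsilon)$ | Theorem 2 |

**Methodological Contribution.** On a bounded-degree network, neighboring queues stay dependent and there is no mean-field equation to follow. We separate two tasks. A local rule, restarted in independent epochs, refills endangered servers at the best possible large-deviation rate. A spectral filter removes the accumulated imbalance using a small fraction of the routing capacity.

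### 1.3. Related Work

For unrestricted sampling with fixed $d$, Eschenfeldt and Gamarnik [8] proved a logarithmic lower bound in heavy traffic, and Kalimulina [10] found the stationary limit at $\epsilon=1/n$. Conditions under which a network performs like the complete one appear in [7, 14, 16, 20], all with growing degrees. Gast [9] studied bounded degrees through a pair approximation. The survey [4] gives further references.

Logarithmic safety stocks go back to Bell and Williams [3], where they are negligible in the limit. The exponent $w(S)\log\rho_S$ in our linear program was found by Banerjee, Kanoria and Qian [1] for a closed network of fixed size, where a scaled MaxWeight rule attains it. Our local rule is a smoothed relative of theirs. The new difficulty is uniformity in $n$, since imbalances then occur on all spatial scales.

For balls into bins on graphs, Peres, Talwar and Wieder [15] introduced the potential that we use in Lemma 2. Bansal and Feldheim [2] corrected large-scale imbalances by nonlocal flows, up to polylogarithmic factors. Our global correction follows that idea with a different construction. Okechukwu [12] showed that local rules force a gap of order $\sqrt n$ on the cycle. Section 5.1 refines a crude bound by successive drift arguments, in the spirit of [18].

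### 1.4. Notation

Put $k=\log(1/\epsilon)$ and $\log_+t=\max(\log t,0)$. For a vector $v$ write $v(S)=\sum_{x\in S}v_x$ and $\langle v\rangle=v(V)/n$, and let $\|v\|$ be its Euclidean norm. The unit vector at $x$ is $\mathbf 1_x$. Constants $c,C>0$ depend only on $K$ and $\beta$ below, or only on $d$ in statements about $d$-choice networks. Constants $C'$ may also depend on the policy parameters, but never on $n$ or $\epsilon$.

## 2. Model

The server set $V$ has size $n$, and server $x$ has exponential service times of rate $\mu_x$. Jobs of type $a$ arrive as a Poisson process of rate $(1-\epsilon)\nu_a$ and can use the servers in $V_a\subseteq V$. We assume $\sum_a\nu_a=\mu(V)$.

A policy assigns each job irrevocably on arrival. It may use the whole past and private randomness, but it does not know job sizes. Let $Q_x(t)$ be the queue length at $x$, starting from zero. The cost of a policy is
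$$\bar q=\limsup_{t\to\infty}\frac1t\int_0^t\mathbb E\langle Q(t')\rangle\,dt',$$
and $q^*$ is the infimum of $\bar q$ over all policies. By Little's law, mean delay is proportional to $\bar q$. For $S\subseteq V$ put
$$\Lambda(S)=\sum_{a:\,V_a\cap S\ne\emptyset}\nu_a,\qquad \rho_S=\Lambda(S)/\mu(S).$$

Join two servers if they share a type. Let $G$ be the resulting graph, $\nabla$ its signed edge-vertex incidence matrix, and $\mathcal L=\nabla^\top\nabla$ its Laplacian. Let $\Pi_\lambda$ be the projection onto the eigenvectors of $\mathcal L$ with eigenvalues in $(0,\lambda]$. Fix $K\ge2$ and $\beta\in(0,1/2)$.

**Assumption 1 (Sparsity and pooling).** Each type has at most $K$ servers, and each server has at most $K$ types. There are numbers $\xi_{ax}\in[1/K,K]$, for $x\in V_a$, with $\sum_x\xi_{ax}=\nu_a$ and $\sum_a\xi_{ax}=\mu_x$.

**Assumption 2 (Dimension above one).** The graph $G$ is connected. For every $\lambda>0$, every server $x$ and every edge $\{x,z\}$,
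$$\|\Pi_\lambda\mathbf 1_x\|^2\le K\lambda^{1/2+\beta},\qquad \|\Pi_\lambda(\mathbf 1_x-\mathbf 1_z)\|^2\le K\lambda^{3/2+\beta}.$$

Expander families satisfy Assumption 2 because of their spectral gap. On the torus $(\mathbb Z/m\mathbb Z)^j$, at most $Cn\lambda^{j/2}$ eigenvalues lie in $(0,\lambda]$. By symmetry the two left sides are then $O(\lambda^{j/2})$ and $O(\lambda^{1+j/2})$, so every $j\ge2$ is covered. The ring is the excluded borderline case $\beta=0$.

A **$d$-choice network** has $\mu_x=1$, $|V_a|=d$ and $\Lambda(\{x\})=d$ for all $x$ and $a$. We impose no degree bound in this definition. Define the symmetric stochastic matrix
$$P_{xz}=\frac1{d(d-1)}\sum_{a:\,x,z\in V_a}\nu_a\quad(x\ne z),\qquad P_{xx}=0,$$
and let $\sigma$ be its norm on zero-sum vectors. Power-of-$d$ sends a job of type $a$ to a shortest queue in $V_a$.

Unrestricted sampling without replacement has $\sigma=1/(n-1)$. Bounded-degree networks can also have $\sigma$ as small as desired. Take a $D$-regular graph whose nontrivial adjacency eigenvalues are $O(\sqrt D)$ in absolute value, and use all $d$-subsets of its neighborhoods as types, with equal rates. If $\mathsf A$ is its random walk matrix, then $P=(D\mathsf A^2-\mathsf I)/(D-1)$, so $\sigma=O(1/D)$.

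## 3. Results and Insights

### 3.1. Intuition: Safety Stocks

The average server can afford to be idle only a fraction $\epsilon$ of the time. A set $S$ loses jobs at rate $\mu(S)$ and can be refilled at rate at most $\Lambda(S)$. If it usually holds $b$ jobs, it should therefore run dry with probability at least about $\rho_S^{-b}$. Giving server $x$ a stock of $w_xk$ jobs then requires $w(S)\log\rho_S\ge1$. This suggests the linear program
$$\bar w=\min\Big\{\langle w\rangle:\ w\ge0,\ \ w(S)\log\rho_S\ge1\ \text{ for all } 1\le|S|\le n/2\Big\}.\tag{1}$$
On top of these stocks, the total number of jobs fluctuates like an M/M/1 queue, which adds $1/\epsilon$ jobs. Theorem 1 says that there is no third cost of the same order.

**Lemma 1.** Under Assumptions 1 and 2 there is $s_0=s_0(K,\beta)$ such that the singleton constraints in (1) imply all constraints with $|S|>s_0$. The other sets in (1) satisfy $1+c\le\rho_S\le C$, and some optimal solution has $c\le w_x\le C$.

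The proof is in Appendix A. We fix such an optimal $w$.

### 3.2. Main Results

**Theorem 1.** For every $\delta>0$ there are $n_0$ and $\epsilon_0>0$, depending only on $\delta,K,\beta$, with the following property. If a network satisfies Assumptions 1 and 2, $n\ge n_0$ and $\epsilon\le\epsilon_0$, then
$$1-\delta\le\frac{q^*}{\bar w\log(1/\epsilon)+1/(n\epsilon)}\le1+\delta .$$

**Corollary 1.** Let the types be the edges of a $D$-regular, $D$-edge-connected graph, with $\nu_a=2/D$ and $\mu_x=1$. Along any family of such graphs with $D$ fixed that satisfies Assumption 2,
$$q^*\sim\log_2(1/\epsilon)+1/(n\epsilon)\qquad(n\to\infty,\ \epsilon\to0).$$
No policy on any $2$-choice network, including the complete one, is asymptotically better.

*Proof.* We have $\Lambda(S)=|S|+|\partial S|/D\ge|S|+1$, where $\partial S$ is the edge boundary. Hence $|S|\log\rho_S\ge\log2$, with equality for singletons, and $\bar w=1/\log2$. The last claim follows from Theorem 3 below. $\square$

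The corollary applies to tori of dimension at least two and, with high probability, to random cubic graphs.

**Theorem 2.** For each $d\ge2$ there is $\sigma_d>0$ such that, on every $d$-choice network with $\sigma\le\sigma_d$ and for every $\epsilon\in(0,1)$, the stationary queues under Power-of-$d$ satisfy
$$\Big|\mathbb E\langle Q\rangle-\log_d\frac1\epsilon-\frac1{n\epsilon}\Big|\le C\Big(1+\log_+\frac1{n\epsilon}\Big).$$
If $n\epsilon\ge1$, then also $\mathbb E\langle|Q-\log_d(1/\epsilon)|\rangle\le C$, and
$$c\,\epsilon d^{\,l}\le\frac1n\sum_x\mathbb P(Q_x\le l)\le C\epsilon d^{\,l}\qquad\text{for integers }0\le l\le\log_d(1/\epsilon).$$

#### 3.2.1. Phase Transitions

Let $\epsilon=n^{-\gamma}$. For $\gamma\le1$, Theorem 1 gives $q^*\sim\gamma\bar w\log n$, so the network determines the leading term. For $\gamma>1$ it gives $q^*\sim n^{\gamma-1}$, which is the cost of a fully pooled system. The two terms are comparable when $n\epsilon$ is of order $1/\log n$. There is no transition at the Halfin-Whitt value $\gamma=1/2$.

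#### 3.2.2. Matching Upper and Lower Bounds

**Theorem 3.** Under Assumptions 1 and 2, every policy satisfies
$$\bar q\ge\bar w\log\min(n,1/\epsilon)+\frac1{n\epsilon}-C.$$
The same bound holds on every $d$-choice network, with $1/\log d$ in place of $\bar w$.

**Theorem 4.** Under Assumptions 1 and 2, let $\delta$ be small. For $n\ge n_0(\delta,K,\beta)$ and $\epsilon\le\epsilon_0(\delta,K,\beta)$, the policy of Section 5.2 satisfies
$$\bar q\le(1+C\delta)\big(\bar wk+1/(n\epsilon)\big).$$

These two theorems imply Theorem 1, because $k-\log\min(n,1/\epsilon)=\log_+(1/(n\epsilon))\le\delta/(n\epsilon)+\log(1/\delta)$.

## 4. Lower Bound

Fix a policy with finite cost. The time-averaged laws of $Q(t)$ are tight. Let $Q$ have a subsequential limit law, so that $\mathbb EQ(V)\le n\bar q$. Put $I_S=\sum_{x\in S}\mu_x\mathbf 1\{Q_x=0\}$.

### 4.1. Special Case (One Set of Servers)

The numbers of upcrossings and downcrossings of any level by $Q(S)$ differ by at most one. Therefore
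$$\mathbb E[\mu(S)-I_S;\ Q(S)=l+1]\le(1-\epsilon)\Lambda(S)\,\mathbb P(Q(S)=l),\tag{2}$$
with equality for $S=V$. Summing (2) for $S=V$ gives
$$\mathbb EI_V=\epsilon\mu(V),\qquad\mathbb P(Q(V)\ge l+1)\ge(1-\epsilon)\mathbb P(Q(V)\ge l).\tag{3}$$
For general $S$, summing over the levels below $l$ gives
$$\mathbb P(Q(S)\le l)\le\rho_S\,\mathbb P(Q(S)\le l-1)+\mathbb EI_S/\mu(S).\tag{4}$$
Let $\ell=\log\min(n,1/\epsilon)$. If $1+c\le\rho_S\le C$, iterating (4) and summing over $l$ yields
$$\mathbb P(Q(S)\le l)\le C\rho_S^{\,l}\,\mathbb EI_S,\qquad\mathbb E\big(\ell/\log\rho_S-Q(S)\big)^+\le Ce^\ell\,\mathbb EI_S.\tag{5}$$

### 4.2. General Case

*Proof of Theorem 3.* By Lemma 1 and linear programming duality, there are weights $v_S\ge0$ on the sets with $|S|\le\min(s_0,n/2)$ such that
$$\sum_{S\ni x}v_S\le1\quad\text{for all }x,\qquad\sum_S\frac{v_S}{\log\rho_S}=n\bar w.$$
For a $d$-choice network, instead put weight one on each singleton. Since $Q(V)\ge\sum_Sv_SQ(S)$ and $I_V\ge\sum_Sv_SI_S$, equations (3) and (5) give
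$$\mathbb E\big(n\bar w\ell-Q(V)\big)^+\le Cn\epsilon e^\ell .$$
Let $l_0=\lfloor n\bar w\ell-n\rfloor$. Since $e^\ell=\min(n,1/\epsilon)$, we get $\mathbb E(l_0-Q(V))^+\le Cn$ and $\mathbb P(Q(V)<l_0)\le Cn\epsilon$. By (3),
$$\mathbb E(Q(V)-l_0)^+\ge\mathbb P(Q(V)\ge l_0)\,\frac{1-\epsilon}\epsilon\ge\frac1\epsilon-Cn.$$
Hence $\mathbb EQ(V)\ge n\bar w\ell+1/\epsilon-Cn$. $\square$

## 5. Upper Bound

### 5.1. Special Case (Power-of-$d$ on Expanders)

Let $\mathcal G$ be the generator and $r_x$ the arrival rate to server $x$. The routing rule gives $\sum_xr_x\phi(Q_x)\le(1-\epsilon)\sum_x\phi(Q_x)$ for every increasing $\phi$. Taking quadratic and exponential test functions shows that the chain is positive recurrent, has a finite exponential moment, and satisfies $\mathbb E\langle Q\rangle\le1/\epsilon$. We may therefore assume that $\epsilon$ is small enough for $\theta:=(1-\epsilon)d$ to be at least $d^{0.95}$.

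We use two standard facts about stationary chains with bounded jump rates. If $F$ is integrable, then $\mathbb E\mathcal GF=0$. If $F\ge0$ and $\mathcal GF\le-cF+F'$ with $F'$ integrable, then $\mathbb EF\le\mathbb EF'/c$.

Put $M=\langle Q\rangle$ and $y_x=M-Q_x$, and let $I$ be the fraction of idle servers. Then $\mathbb EI=\epsilon$, and the test function $Q(V)^2$ gives
$$\mathbb EM=\frac{1-\epsilon}{n\epsilon}+\frac{\mathbb E[MI]}\epsilon.\tag{6}$$
Server $x$ can lose a compatible job only to a server whose queue is no longer than its own. Thus
$$r_x\ge\theta\big(1-(d-1)\kappa_x\big),\qquad\text{where }\kappa_x=\sum_zP_{xz}\mathbf 1\{Q_z\le Q_x\}.\tag{7}$$

We first prove a crude bound. We then refine it to show that unusually short queues are seldom adjacent. Both lemmas are proved in Appendix B.

**Lemma 2 (Crude bound).** If $\sigma\le1/2$, there is $\alpha=\alpha(d)\in(0,1/2)$ such that $\Gamma=\langle\cosh\alpha y\rangle$ satisfies $\mathbb E\Gamma\le2$ and $\mathbb E[\Gamma;\Gamma>4]\le Cn^{-4}$.

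Let $j_*=3\log_dn$. For $0\le j\le j_*$ define
$$g_j(t)=\min\{d^{0.9t},\,d^{0.9j}e^{\alpha(t-j)}\},\qquad f_j(t)=\min\{d^{0.6t},\,d^{0.6j}e^{\alpha(t-j)/2}\}.$$

**Lemma 3 (Refinement).** If $\sigma_d$ is small enough, then for $0\le j\le j_*$,
$$\mathbb E\langle g_j(y)\rangle\le C,\qquad\mathbb E\big[\langle f_j(y)\rangle^2\big]\le C,\qquad\frac1n\sum_{x,z}P_{xz}\,\mathbb P(y_x\wedge y_z\ge j)\le Cd^{-1.1j}.$$

*Proof of Theorem 2.* Put $L=\log_d(1/\epsilon)$. The lower bound on the mean is Theorem 3. For the upper bound we use (6).

Suppose first that $\epsilon<n^{-1.1}$. Lemma 2 gives $\mathbb E[e^{\alpha M}I]\le4$. By Jensen's inequality, $\mathbb E[MI]/\epsilon\le\alpha^{-1}\log(4/\epsilon)$, which is at most $C(1+\log(1/(n\epsilon)))$.

Now let $\epsilon\ge n^{-1.1}$. Define
$$W=\langle\theta^{-Q}\rangle,\qquad W_2=\frac1n\sum_{x,z}P_{xz}\theta^{-\max(Q_x,Q_z)}\le W.$$
By (7), $\mathcal GW\le-(\theta-1)I+CW_2$. Let $\phi(M)=\sqrt{1+((M-L)^+)^2}-1$. Its first two derivatives are bounded, and $M$ has jumps $\pm1/n$ and drift $I-\epsilon$. Applying $\mathcal G$ to $W\phi(M)$ therefore gives
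$$\mathbb E[\phi(M)I]\le C\,\mathbb E\big[\phi(M)W_2+W(I+1/n);\ M\ge L-1\big].\tag{8}$$
Write $g=g_{j_*}$ and $f=f_{j_*}$. On $\{L-1\le M\le j_*\}$ every $y_x$ is at most $j_*$, so
$$W\le d^{-0.9M}\langle g(y)\rangle,\qquad WI\le d^{-1.2M}\langle f(y)\rangle^2.$$
By Lemma 3, the term $W(I+1/n)$ contributes at most $C(\epsilon^{1.2}+\epsilon^{0.9}/n)\le C\epsilon$ on this event. Also $\phi(M)\theta^{-M}\le C\theta^{-L}\le C\epsilon$. The term $\phi(M)W_2$ thus contributes at most $C\epsilon\sum_{j\ge0}d^{\,j}d^{-1.1j}\le C\epsilon$.

On $\{M>j_*\}$ the integrand in (8) is at most $CMW$. Since $d^{-0.9Q_x}\le g(y_x)/g(M)$, we have
$$MW\le Mn^{-2.7}e^{-\alpha(M-j_*)}\langle g(y)\rangle\le Cn^{-2}\langle g(y)\rangle.$$
This also contributes at most $C\epsilon$. Hence $\mathbb E[MI]\le(L+C)\epsilon$, and (6) proves the bound on the mean.

Finally let $n\epsilon\ge1$, and put $p_l=n^{-1}\sum_x\mathbb P(Q_x\le l)$. By (4) and (5), $p_{l+1}\le dp_l+\epsilon$ and $p_l\le C\epsilon d^l$. So $\mathbb E\langle(L-Q)^+\rangle\le C$, and the bound on the mean gives $\mathbb E\langle|Q-L|\rangle\le C$. Consequently $p_l\ge1/2$ at some level $l\le L+C$. Running the recursion backward gives $p_l+\epsilon/(d-1)\ge c\epsilon d^l$ for $l\le L$. Since $p_l\ge p_0=\epsilon$, the last claim follows. $\square$

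### 5.2. General Case

We construct the policy of Theorem 4 in four steps. Its parameters are chosen in the order $\delta$, $A$, $\tau/k$, $J$. After that we take $n$ large and $\epsilon$ small.

**Step 0: Fractional jobs.** We may split each job among its compatible servers. To implement a splitting rule, send the actual job to the server whose cumulative share of that type, including the present job, most exceeds its actual count. These differences sum to zero after each assignment and stay above $-1$, so they stay below $K$.

Each server has a Poisson process of potential services of rate $\mu_x$, which the dispatcher simulates while the server is idle. Let $h_x(t)$ be the cumulative shares sent to $x$ minus its potential services. Then
$$Q_x(t)\le C+\sup_{t'\le t}\big(h_x(t)-h_x(t')\big).\tag{9}$$

**Step 1: Local rule.** Divide time into epochs of length $T=Ak$, and each epoch into $J$ equal slots. Keep a vector $y$, which is reset to zero when an epoch begins. The coordinate $y_x$ rises by one at each potential service at $x$, falls by each share that this step gives to $x$, and has drift $-\epsilon\mu_x$.

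At the start of each slot, put $u_x=y_x/w_x$ and define, for $x\in V_a$,
$$\pi^0_{ax}=\frac{\xi_{ax}}{\nu_a},\qquad\pi_{ax}=\frac{\xi_{ax}e^{u_x/\tau}}{\sum_{z\in V_a}\xi_{az}e^{u_z/\tau}},\qquad\tilde\pi_a=(1-\delta)\pi_a+\delta\pi_a^0.$$
Split the first $m=\lfloor c_0\tau\rfloor$ jobs of type $a$ in the slot according to $\tilde\pi_a$, and any later ones according to $\pi^0_a$. Here $c_0=c_0(K,\beta)$ is a small constant. The values $X_1,X_2,\dots$ of $y$ at the ends of the epochs are i.i.d. copies of a vector $X$.

The next two lemmas are proved in Appendix C.

**Lemma 4 (Sharp local tail).** Given $\delta$ and $A$, one can choose $\tau/k$ and $J$ so that, for large $n$ and small $\epsilon$,
$$\mathbb E\exp\big((1-5\delta)y_x(t)/w_x\big)\le e^{4\delta k}\qquad\text{for all }x,t.$$

**Lemma 5 (Concentration).** For small $\epsilon$ we have $\mathbb EX=\nabla^\top\varphi$ with $\|\varphi\|_\infty\le C'\sqrt k$. Moreover,
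$$\log\mathbb Ee^{p\cdot(X-\mathbb EX)}\le CT\|p\|^2\qquad\text{whenever }\|p\|\le1.$$
The constant $C$ does not depend on the policy parameters.

**Step 2: Global correction.** Define the bounded projection $\mathsf Cv=v-\mu\,v(V)/\mu(V)$ onto zero-sum vectors, and the filter $\mathsf F=(1-A\sqrt{\mathcal L})_+$. Put $\bar X_i=\mathsf C(X_i-\mathbb EX)$. Starting from $R_1=0$, let
$$R_{i+1}=\mathsf F(R_i+\bar X_i),\qquad\psi_i=\nabla\mathcal L^{-1}(\mathsf I-\mathsf F)(R_i+\bar X_i)+\varphi,$$
where $\mathcal L$ is inverted on zero-sum vectors. Since $\mathbb EX$ has zero sum,
$$R_i+\mathsf CX_i-\nabla^\top\psi_i=R_{i+1}.\tag{10}$$

**Lemma 6.** If $A$ is large enough in terms of $\delta$, then each variable $Z$ of the form $R_{i,x}$ or $(\psi_{i,e}-\varphi_e)/A$ satisfies $\mathbb Ee^{tZ}\le e^k$ for $|t|\le\delta^{-3}$.

*Proof.* Each $Z$ is a sum $\sum_jp_j\cdot(X_j-\mathbb EX)$ with deterministic vectors $p_j$. Let $m_x$ and $m_e$ be the spectral measures of $\mathbf 1_x$ and $\nabla^\top\mathbf 1_e$ for $\mathcal L$, restricted to $(0,\infty)$. Summing geometric series in $\mathsf F^2$ bounds $\sum_j\|p_j\|^2$, in the two cases, by
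$$C\int_{(0,A^{-2}]}\frac{m_x(d\lambda)}{A\sqrt\lambda}\qquad\text{and}\qquad\frac C{A^2}\int\frac{\min(1,A\sqrt\lambda)}{\lambda^2}\,m_e(d\lambda).$$
By Assumption 2 and a dyadic decomposition, both are at most $CA^{-1-2\beta}$. For large $A$, Lemma 5 applies to every $tp_j$ and gives $\log\mathbb Ee^{tZ}\le Ct^2A^{-2\beta}k\le k$. $\square$

During epoch $i+1$ we transfer the amount $\psi_{i,e}$ across each edge $e$, so as to add $\nabla^\top\psi_i$ to $h$. These transfers are not recorded in $y$. If $|\psi_{i,e}|>\delta^2T$, the transfer on $e$ is skipped.

To carry out the other transfers, assign to each edge a type containing both its endpoints. Divide the epoch into blocks of length $Bk$, taking $A$ to be a multiple of $B$. Choose $B=B(K)$ so that a block has fewer than $\lceil\nu_aBk/4\rceil$ arrivals of type $a$ with probability at most $\epsilon^{12}$. Spread each transfer equally over the blocks, and within a block over the first $\lceil\nu_aBk/4\rceil$ jobs of its type. This changes each share by at most $C\delta^2$. Every share in Step 1 is at least $c\delta$, so the change is feasible.

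**Step 3: Restarts.** After every $\lceil\epsilon^{-2}\rceil$ epochs, restart Step 2 with $R_1=0$ and no transfer in the first epoch. Call each such period a cycle.

Let $\zeta(t)=h(t)(V)/\mu(V)$ be the total net input per unit of capacity. Under Step 1 alone, the increment of $\mu\zeta-h$ within an epoch is $\mathsf Cy$. By (10) we can therefore write
$$h(t)=\mu\zeta(t)-Y(t)-U(t).\tag{11}$$
Here $U$ accumulates skipped transfers at constant speed, unfinished transfers at the ends of blocks, and the vector $R_i+\mathsf CX_i$ left at the end of each cycle. The vector $Y$ has zero sum. At a fraction $\vartheta$ of the way through epoch $i+1$ of a cycle,
$$Y(t)=\mathsf Cy(t)+(1-\vartheta)(R_i+\mathsf CX_i)+\vartheta R_{i+1}+O(\delta k),\tag{12}$$
with $R_0=X_0=0$. The last term comes from the timing of transfers within a block. Each of its coordinates is at most $C\delta^2Bk\le\delta k$ in absolute value.

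**Lemma 7.** For each $x$, the long-run time average of
$$\mathbb E\sup_{t'\le t}\big(U_x(t')-U_x(t)-\delta\epsilon\mu_x(t-t')\big)$$
is at most $2$.

The proof is in Appendix C. We use Kingman's bound [11]: a random walk or Lévy process with drift $-b<0$ and variance $v$ per unit time has expected supremum at most $v/(2b)$.

*Proof of Theorem 4.* Put $b=1-6\delta$. We first claim that
$$\mathbb Ee^{bY_x(t)/w_x}\le e^{C\delta k}.\tag{13}$$
In (12), $y(t)$ and $X_i$ are independent. By Lemma 4 and Jensen's inequality,
$$\mathbb E\exp\big((1-5\delta)(y_x(t)+(1-\vartheta)X_{i,x})/w_x\big)\le e^{8\delta k}.$$
Apart from the $O(\delta k)$ term, the rest of $Y_x(t)$ is a combination, with bounded coefficients, of $R_{i,x}$, $R_{i+1,x}$, $y(t)(V)/\mu(V)$ and $X_i(V)/\mu(V)$. The last two are differences of centered Poisson variables divided by $\mu(V)$. Their logarithmic moment generating functions at a fixed argument are at most $C'k/n$. So for large $n$ all four variables obey the bound of Lemma 6. Hölder's inequality, with exponent $(1-5\delta)/\delta$ on these terms, gives (13).

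In (9), round $t'$ down to an integer. This costs at most the number $N_{x,t'}$ of potential services in $(t',t'+1]$, which is independent of $Y(t')$. By (11),
$$\begin{aligned}Q_x(t)\le C&+\mu_x\sup_{t'\le t}\big(\zeta(t)-\zeta(t')+2\delta\epsilon(t-t')\big)\\&+\max_{t'\le t,\ t'\in\mathbb Z}\big(Y_x(t')+N_{x,t'}-\delta\epsilon\mu_x(t-t')\big)-Y_x(t)\\&+\sup_{t'\le t}\big(U_x(t')-U_x(t)-\delta\epsilon\mu_x(t-t')\big).\end{aligned}$$
The process $\zeta$ has drift $-\epsilon$ and variance at most $2/\mu(V)$ per unit time. By Kingman's bound, the first supremum has mean at most $1/((1-2\delta)\epsilon\mu(V))$.

For the maximum, replace it by a sum of exponentials and apply Jensen's inequality. By (13), its mean is at most
$$\frac{w_x}b\Big(C\delta k+\log\frac C{\delta\epsilon}\Big)\le(1+C\delta)w_xk.$$
Now sum over $x$, use $\sum_xY_x(t)=0$ and Lemma 7, and average over time. We obtain
$$n\bar q\le Cn+\frac1{(1-2\delta)\epsilon}+(1+C\delta)n\bar wk.$$
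For small $\epsilon$ the term $Cn$ is at most $\delta n\bar wk$. $\square$

## 6. Conclusion and Future Work

We determined the optimal mean delay of sparse load balancing networks to leading order, in all many-server-heavy-traffic regimes. The network affects this delay only through the linear program (1), whose constraints involve sets of bounded size.

Three questions are not settled here. The optimal policy is centralized, and we do not know for which networks a local rule can replace it. The threshold $\sigma_d$ in Theorem 2 is small, so that theorem does not cover all expanders. Finally, the proofs use exponential service times.

## Appendix A. Proof of the Preliminary Lemma

*Proof of Lemma 1.* Let $1\le|S|\le n/2$ and $v=\mathbf 1_S-|S|/n$, so that $\|v\|^2\ge|S|/2$. Choose $\lambda$ with $\lambda^{1/2+\beta}=1/(16K|S|)$. Assumption 2 and the triangle inequality give $\|\Pi_\lambda v\|\le\sqrt{|S|}/4$.

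Next, $v=\mathcal L^{-1}\nabla^\top(\nabla\mathbf 1_S)$ is a signed sum of $|\partial S|$ vectors $\mathcal L^{-1}\nabla^\top\mathbf 1_e$. The second bound in Assumption 2, summed dyadically above $\lambda$, gives
$$\|v-\Pi_\lambda v\|\le C|\partial S|\,\lambda^{(\beta-1/2)/2}.$$
Hence $|\partial S|\ge c|S|^{2\beta/(1+2\beta)}$.

By Assumption 1, $c|\partial S|\le\Lambda(S)-\mu(S)\le C|S|$. So $\rho_S\le C$ and $\log\rho_S\ge c|\partial S|/|S|$. The singleton constraints force $w_x\ge c$, and then $w(S)\log\rho_S\ge c|\partial S|\ge1$ once $|S|>s_0$. The remaining sets have $\rho_S\ge1+c$. Truncating $w$ at a large constant therefore preserves feasibility. $\square$

## Appendix B. Proof of Lemmas for Power-of-$d$

*Proof of Lemma 2.* Put $t_x=-\alpha y_x$ and $s_x=\sinh t_x$. Taylor's formula gives
$$\mathcal G\Gamma\le\frac\alpha n\Big[(1-\epsilon)\sum_a\nu_a\Big(\min_{V_a}s-\frac{s(V_a)}d\Big)+\sum_{x:\,Q_x=0}(s_x-\langle s\rangle)\Big]+C\alpha^2\Gamma.$$
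The second sum is nonpositive. Let $t_*$ be a median of $t$. The first sum is at most
$$-\frac1d\sum_{x,z}P_{xz}|s_x-s_z|\le-cn\,\langle|s-\sinh t_*|\rangle .$$
The last inequality follows by integrating $\sum_{x\in S,z\notin S}P_{xz}\ge(1-\sigma)|S|/2$, valid for $|S|\le n/2$, over level sets.

Suppose $t_*\ge0$, the other case being symmetric. Since $\langle t\rangle=0$, we have $\langle t^-\rangle\ge t_*/2$, and at most half of the $t_x$ are negative. Convexity gives $\langle|s-\sinh t_*|\rangle\ge\langle\sinh t^-\rangle\ge\frac12\sinh t_*$. Thus $\Gamma-1\le\langle|s|\rangle\le3\langle|s-\sinh t_*|\rangle$.

It follows that $\mathcal G\Gamma\le-c\alpha(\Gamma-2)$ and $\mathbb E\Gamma\le2$ for all $\alpha\le\alpha_0(d)$, where we take $\alpha_0\le1$.

Now fix $\alpha=\alpha_0/8$ and put $\Gamma'=\langle\cosh2\alpha y\rangle$. Then $\mathbb E\Gamma'^4\le\mathbb E\langle\cosh8\alpha y\rangle\le2$. For $2\le i\le8$, the sum over transitions of the rate times $|\text{jump of }\Gamma|^i$ is at most $C(\Gamma'/n)^{i/2}$. Taylor's formula and Young's inequality give
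$$\mathcal G(\Gamma-3)_+^8\le-c(\Gamma-3)_+^8+C(\Gamma'/n)^4.$$
So $\mathbb E(\Gamma-3)_+^8\le Cn^{-4}$, which proves the second claim. $\square$

*Proof of Lemma 3.* Write $f_x=f_j(y_x)$ and $g_x=g_j(y_x)$. Then $f_x^2\le d^{0.3j}g_x$. Since $P$ has trace zero, $\sigma\ge1/(n-1)$. In particular $1/n\le\sigma$ and $P_{xz}\le2\sigma$.

Let $\mathcal E=\{\Gamma\le4,\ M\ge K_0\}$, where $K_0$ is a large constant. On $\mathcal E$ we have $I\le8e^{-\alpha K_0}$.

Each of $f_j$ and $g_j$ is a minimum of two exponentials with bases in $[e^{\alpha/2},d^{0.9}]$. To bound a drift from above we may replace the function by the exponential that currently attains the minimum. If that exponential has base $b$, jumps at $x$ contribute the relative drift $(1-1/b)(b-r_x)$, and the motion of $M$ contributes at most $C(I+1/n)$. By (7) and $\theta\ge d^{0.95}$, for $K_0$ large and $\sigma$ small, on $\mathcal E$,
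$$\mathcal Gg_x\le(-c+C\kappa_x)g_x,\qquad\mathcal G(f_xf_z)\le(-c+C\kappa_x+C\kappa_z)f_xf_z\quad(x\ne z).\tag{14}$$
The first bound also holds for $f_x$.

Every test function $F$ below satisfies $\mathcal GF\le CF$ everywhere, $F\le C$ on $\{M<K_0\}$, and $F\le2n^{3.6}\Gamma$. By Lemma 2, it is integrable and $\mathbb E[F;\mathcal E^c]\le C$. The complement of $\mathcal E$ thus adds only a constant to each stationary inequality.

*One server.* On $\mathcal E$, the fraction of servers with $y_x>K_1$ is at most $8e^{-\alpha K_1}$. By monotonicity of $g_j$ and the Cauchy-Schwarz inequality,
$$\langle g\kappa\rangle\le\frac1n\sum_{x,z}P_{xz}\sqrt{g_xg_z}\le\sigma\langle g\rangle+\langle\sqrt g\rangle^2\le(\sigma+16e^{-\alpha K_1})\langle g\rangle+2d^{K_1}.\tag{15}$$
The same holds for $f$. For $K_1$ large and $\sigma$ small, (14) gives $\mathbb E\langle g\rangle\le C$ and $\mathbb E\langle f\rangle\le C$. It follows that $\mathbb E\langle f^2\rangle\le Cd^{0.3j}$.

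*Two independent servers.* Let $F_\infty=n^{-2}\sum_{x\ne z}f_xf_z$, so that $\langle f\rangle^2=F_\infty+\langle f^2\rangle/n$. On $\mathcal E$,
$$\mathcal GF_\infty\le-cF_\infty+C\langle f\rangle\langle f\kappa\rangle.$$
Using (15), we obtain $\mathbb E[\langle f\rangle^2]\le C(1+d^{0.3j}/n)\le C$.

*Two nearby servers.* Let $F_i=n^{-1}\sum_{x\ne z}(P^i)_{xz}f_xf_z$. For $x\ne z$,
$$\kappa_xf_x\le2\sigma f_x+\sum_{x'\ne z}P_{xx'}f_{x'}.$$
So (14) gives $\mathbb EF_i\le C_1(\mathbb EF_{i+1}+1)$, with $C_1\ge2$ depending only on $d$. The spectral bound gives
$$\mathbb EF_i\le\mathbb E[\langle f\rangle^2]+\sigma^i\,\mathbb E\langle f^2\rangle\le C(1+\sigma^id^{0.3j}).$$
Take $i=1+\lfloor j\log d/(10\log C_1)\rfloor$. If $\sigma\le C_1^{-3}$, then $\sigma^id^{0.3j}\le1$. Iterating the recursion yields $\mathbb EF_1\le CC_1^i\le Cd^{0.1j}$. Finally, $f_xf_z\ge d^{1.2j}$ when $y_x\wedge y_z\ge j$. $\square$

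## Appendix C. Proof of Lemmas for the General Upper Bound

Let $N_x$ and $N_a$ count the potential services and the arrivals in one slot. The slot acts on $y$ by
$$y\ \mapsto\ \Big[y-(1-\delta)\sum_a(N_a\wedge m)(\pi_a-\pi_a^0)\Big]+\sum_x(N_x-\mathbb EN_x)\mathbf 1_x-\sum_a(N_a-\mathbb EN_a)\pi_a^0.\tag{16}$$
The derivative of $\pi_a$ with respect to $u=y/w$ is symmetric and positive semidefinite, with norm at most $1/\tau$. For small $c_0$, the map in brackets therefore fixes zero and is nonexpansive in the norm $(\sum_xy_x^2/w_x)^{1/2}$.

Let $\Delta_j$ be the vector of centered counts in slot $j$. Then, at the end of every slot,
$$\|y\|\le C\sum_j\|\Delta_j\|.\tag{17}$$
These statements also hold for noninteger counts and for a shortened last slot.

The coordinate $y_x$ depends only on counts within distance $J+1$ of $x$. When studying $y_x$, we replace all other counts by their means. At most $C'$ random counts remain.

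*Proof of Lemma 4.* Shorten the last slot so that it ends at time $t$. For a count $N$ with mean $\bar N$, put $\mathcal I(N)=N\log(N/\bar N)-N+\bar N$. Then
$$bN\le\mathcal I(N)+\bar N(e^b-1)\qquad\text{for all real }b.\tag{18}$$
Let $\mathcal J_j$ be the sum of $\mathcal I$ over the counts in slot $j$, and let $\mathcal J=\sum_j\mathcal J_j$. Chernoff's bound gives $\mathbb P(\mathcal I(N)\ge t')\le2e^{-t'}$, so $\mathbb Ee^{(1-\delta)\mathcal J}\le C'$. It therefore suffices to prove the deterministic inequality
$$(1-4\delta)\,u_x(t)\le\mathcal J+3\delta k.\tag{19}$$

*Reduction to small increments.* Applying (18) in the direction of $\Delta_j$ gives, for every $b>0$,
$$b\|\Delta_j\|\le\mathcal J_j+Ce^bT/J.\tag{20}$$
With $b$ a large constant, (17) yields $\|u\|\le\mathcal J/2+C_0T$ at the end of every slot. This proves (19) when $\mathcal J\ge2C_0T$.

Suppose from now on that $\mathcal J\le2C_0T$. Then $\|u\|\le CT$ and $\sum_j\|\Delta_j\|\le CT$. Taking $b=\frac12\log J$ in (20) gives $\max_j\|\Delta_j\|\le CT/\log J$. For large $J$, no $N_a$ then exceeds $m$. By (16), the increment $v_j$ of $y$ in slot $j$ satisfies $\|v_j\|\le C\|\Delta_j\|+CT^2/(J\tau)$. Hence
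$$\sum_j\|v_j\|^2\le\frac{CT^2}{\log J}+\frac{CT^4}{J\tau^2}.\tag{21}$$

*The potential.* For a large exponent $s\ge3$, define
$$\Psi(y)=\Big((\delta k)^s+\sum_zw_z(u_z^+)^s\Big)^{1/s}.$$
Its Hessian has norm at most $Cs/(\delta k)$. Its gradient $p$ has coordinates $p_z=(u_z^+/\Psi)^{s-1}$, and $\sum_zw_zp_z^{s/(s-1)}\le1$. Let $p^{(j)}$ be this gradient at the start of slot $j$. For $J$ large in terms of the other parameters, (21) gives
$$\Psi(y(t))\le2\delta k+\sum_jp^{(j)}\cdot v_j.\tag{22}$$
Put $b=1-3\delta$. By (18), $b\,p^{(j)}\cdot v_j$ is at most $\mathcal J_j$ plus the slot length times $H(bp^{(j)})$, where
$$H(f)=\sum_z\mu_z(e^{f_z}-1-\epsilon f_z)+(1-\epsilon)\sum_a\nu_a(e^{-f\cdot\tilde\pi_a}-1)$$
and $\tilde\pi$ is the splitting used in that slot.

We claim that $H(bp)\le\delta/A$. Given the claim, (22) implies $b\Psi(y(t))\le\mathcal J+3\delta k$. Since $u_x\le(1+\delta)\Psi$ for large $s$, this proves (19).

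*Proof of the claim.* Fix a small $\omega\le\delta$. Split $p=p'+p''$ with $p'=(p-\omega)^+$ and $p''=p\wedge\omega$. By convexity,
$$H(bp)\le(1-\delta)H\big(bp'/(1-\delta)\big)+\delta H(bp''/\delta).$$

The coordinate $p''_z$ is a nondecreasing function of $u_z$, and $\pi_a$ is obtained from $\pi_a^0$ by an increasing tilt in $u$. Thus $p''\cdot\tilde\pi_a\ge p''\cdot\pi^0_a$, and the first-order part of $H(bp''/\delta)$ is nonpositive. It follows that
$$\delta H(bp''/\delta)\le C\|p''\|^2/\delta\le C\sqrt\omega/\delta.$$
Choose $\omega$ so that this is at most $\delta/(2A)$.

The vector $p'$ is supported on at most $C\omega^{-3/2}$ servers, which is at most $n/2$ for large $n$. Also $w\cdot p'\le\omega^{-1/(s-1)}\le1+\delta$ for large $s$. Put $f=bp'/(1-\delta)$.

Let $H_0$ be obtained from $H$ by setting $\epsilon=0$ and replacing each $\pi_a$ by a unit mass at a maximizer of $u$ on $V_a$. The $\pi_a$-mean of $u$ is within $C\tau$ of that maximum. Moreover $p'_z$ is a $Cs/(\delta k)$-Lipschitz function of $u_z$. Therefore
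$$|H(f)-H_0(f)|\le C\omega^{-3/2}\big(\epsilon+s\tau/(\delta k)\big)\le\delta/(2A)$$
once $\tau/k$ and $\epsilon$ are small.

Decompose $p'$ into its level sets. This writes $f$ as a convex combination of zero and vectors $t_S\mathbf 1_S$, where each $S$ is an upper level set of $u$ and, by (1),
$$t_S=\frac{b(1+\delta)}{(1-\delta)w(S)}\le\frac{1-\delta}{w(S)}\le(1-\delta)\log\rho_S.$$
Every type that meets $S$ has its maximizer in $S$. Using $1-e^{-t_Sz}\ge z(1-e^{-t_S})$ for $z\in[0,1]$, we get
$$H_0(t_S\mathbf 1_S)\le\mu(S)(1-e^{-t_S})\big(e^{t_S}-(1-\delta)\rho_S-\delta\big)\le0,$$
because $\rho_S^{1-\delta}\le(1-\delta)\rho_S+\delta$. Convexity gives $H_0(f)\le0$, which proves the claim. $\square$

*Proof of Lemma 5.* By (17), applied with distant counts replaced by their means, $\mathbb E|y_z|\le C'\sqrt k$ at the start of each slot. The centered terms in (16) have mean zero. Each remaining term is a zero-sum vector on some $V_a$, with norm at most $C\sum_{z\in V_a}|y_z|$. It is therefore the divergence of a flow of that size on the edges inside $V_a$. Summing over slots and taking expectations gives $\varphi$.

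Now regard $F=p\cdot X$ as a smooth function of the real variables $N_x$, $N_a$ and $N_a'=N_a\wedge m\in[0,m]$, treating $N_a$ and $N'_a$ as separate variables. By nonexpansiveness, the gradient of $F$ with respect to the variables of any one slot has norm at most $C\|p\|$.

After dividing $y$ and the variables by $\tau$, the map (16) has bounded first and second derivatives. So the second derivatives of $X_z$ are at most $C'/k$, and they vanish for variables farther than $J+1$ from $z$. Let $D_iF$ be the change in $F$ when count $i$ increases by one. Taylor's formula gives, for every slot and for small $\epsilon$,
$$\sum_{i\text{ in the slot}}(D_iF)^2\le(C+C'/k^2)\|p\|^2\le C\|p\|^2.$$

We use the following consequence of the Poisson logarithmic Sobolev inequality [21] and Herbst's argument. Let $F$ be a function of independent Poisson variables with means $\bar N_i$. If $|D_iF|\le b$ and $\sum_i\bar N_i(D_iF)^2\le v$ everywhere, then $\log\mathbb Ee^{F-\mathbb EF}\le e^bv$.

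Here every mean is at most $CT/J$, and there are $J$ slots. For $\|p\|\le1$ we may thus take $b=C$ and $v=CT\|p\|^2$. $\square$

*Proof of Lemma 7.* Lemmas 5 and 6 give $\mathbb P(|\psi_{i,e}|>\delta^2T)\le\epsilon^{12}$ for small $\delta$ and $\epsilon$, and $\mathbb E\psi_{i,e}^4\le C'k^4$. A given block has too few arrivals of a given type with probability at most $\epsilon^{12}$. By the Cauchy-Schwarz and Minkowski inequalities, the total size of the missed transfers at $x$ in one cycle has second moment at most $C'k^2\epsilon^2\le1$.

Let $\mathcal V_l$ be the total variation of $U_x$ in cycle $l$, including the jump at its end. These variables are i.i.d. By Lemmas 5 and 6, $\mathbb E\mathcal V_l^2\le C'k^2$.

Put $b=\delta\epsilon\mu_x$, and let $T_0\ge\epsilon^{-2}$ be the length of a cycle. At a time $t_0$ into cycle $l$, the supremum in the lemma is at most the missed transfers in the current cycle plus
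$$(\mathcal V_{l-1}-bt_0)^++\sup_{j\ge0}\sum_{i=2}^{j+1}(\mathcal V_{l-i}-bT_0),$$
where cycles before the first contribute zero. Averaged over $t_0\in[0,T_0]$, the first term has mean at most $\mathbb E\mathcal V_l^2/(2bT_0)$. By Kingman's bound, the second has mean at most $\mathbb E\mathcal V_l^2/(bT_0)$ for small $\epsilon$. Both are at most $C'k^2\epsilon$, so the total is at most $2$ for small $\epsilon$. $\square$
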